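\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof that free products have\\ no isolated left-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of Rivas' theorem that a free product of
two non-trivial groups has no isolated left-ordering. Given a left-ordering and
finitely many positive elements, a single formula produces two different
left-orderings for which these elements remain positive. The argument needs
only reduced words and lexicographic comparison, and it is the same for groups
of every cardinality.
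\end{abstract}

\section*{Introduction}

A {\em left-ordering} of a group $\Gamma$ is a total order $\preceq$ preserved
by all left multiplications. An element $w$ is {\em positive} when $id\prec w$.
A left-ordering is determined by its positive elements, so the set
$\LO(\Gamma)$ of all left-orderings can be regarded as a closed subspace of
$\{0,1\}^\Gamma$, as in the work of Sikora \cite{sikora}. A point $\preceq$ of
this space is {\em isolated} exactly when it has a finite set of positive
elements that are not all positive for any other left-ordering.

That non-Abelian free groups of finite rank have no isolated left-orderings
follows from the work of McCleary on free lattice-ordered groups
\cite{mccleary}. Navas \cite{navas} reproved this using actions on the real
line, and Rivas \cite{rivas} extended his method to all free products. The aim
of this note is to give a simpler proof of that result.

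\medskip

\noindent{\bf Theorem A (Rivas):} {\em If $G$ and $H$ are non-trivial
left-orderable groups, of arbitrary cardinality, then no left-ordering of $G*H$
is isolated.}

\medskip

Non-triviality of the factors is implicit in \cite{rivas}, and it is necessary,
as the group $\Z$ shows. Since $G*H$ is left-orderable
\cite[Corollary 6.1.3]{kopytov}, the theorem implies that for countable factors
$\LO(G*H)$ is a non-empty perfect subset of a Cantor set, and so is itself a
Cantor set.

The proof in \cite{rivas} first treats finitely generated factors. It realizes
the ordering by an action on the line, conjugates one factor by a homeomorphism
supported far from the base point, and extends the partial ordering given by
the new action to a total one. A compactness argument then yields the general
case. Deroin, Navas and Rivas \cite[\S 2.2]{god} also argue dynamically for
finitely generated factors, and leave the general case as an exercise. Clay and
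Rolfsen \cite[\S 10.4]{clay-rolfsen} present the case of the free group of rank
two. In a different direction, Kielak \cite{kielak} shows that in a finitely
generated group with infinitely many ends the positive elements never form a
finitely generated semigroup. Together with a theorem of Clay and Smith
\cite{clay-smith}, this recovers the case of free groups.

Our proof uses no action on the line, no extension of partial orderings, no
reduction to finitely generated groups and no compactness. Let $A$ be the set
of reduced words ending in $H$, and fix $u\in G*H$. In \S\ref{sec:lex} we
attach to each $x\in G*H$ the function
$$\chi_{\{x\}}\pm 2\chi_{xAu},$$
where $\chi$ stands for characteristic function. Comparing these functions
lexicographically gives one left-ordering for each sign. In \S\ref{sec:proof}
we check that both are close to the given ordering when $u$ is very negative,
and that they are never equal. The only fact we assume is the normal form
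theorem for free products.

Several ingredients come from earlier work. The plan of altering an ordering
only far from the identity is that of \cite{navas,rivas}; Remark
\ref{rem:rivas} describes the precise relation. The set $A$ and Lemma
\ref{lem:finite} are standard in the theory of ends of groups (see
\cite{scott-wall}). Ordering by leading coefficients is classical, and
underlies the proofs by Vinogradov \cite{vinogradov} and Bergman \cite{bergman}
that free products of ordered groups can be ordered. Finally, two perturbations
are also played against each other in Muliarchyk's dynamical proof of the
analogue of Theorem A for bi-orderings \cite{muliarchyk}.

\section{The lexicographic perturbations of a left-ordering}
\label{sec:lex}

Throughout, $\Gamma=G*H$ with $G$ and $H$ non-trivial, and $\preceq$ is a
left-ordering of $\Gamma$. A {\em letter} is a non-trivial element of $G$ or of
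$H$. Each element of $\Gamma$ is represented by a unique {\em reduced word},
that is, a product of letters taken alternately from the two factors. We let
$A\subset\Gamma\setminus\{id\}$ be the set of elements whose last letter lies
in $H$, and we write $\sd$ for symmetric difference.

\begin{lem}\label{lem:finite}
{\em For every $w\in\Gamma$, the set $A\sd wA$ is finite.}
\end{lem}

\noindent{\em Proof:} Let $s$ be a letter. If $z$ and $s^{-1}z$ are both
non-trivial, then their last letters lie in the same factor. Thus
$A\sd sA\subseteq\{id,s\}$. Since
$A\sd swA\subseteq (A\sd sA)\cup s(A\sd wA)$, the lemma follows by induction on
the number of letters. \hfill$\square$

\medskip

The {\em leading value} of a non-zero, finitely supported function
$\Gamma\to\Z$ is its value at the $\preceq$-largest point of its support.

\begin{defn}\label{def:order}
Fix $u\in\Gamma$ and a sign $\pm$. For $x\in\Gamma$, let
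$$f^\pm_x=\chi_{\{x\}}\pm2\chi_{xAu}\;:\;\Gamma\to\Z .$$
For $x\neq y$, we declare $x\prec^\pm y$ if the leading value of
$f^\pm_y-f^\pm_x$ is positive.
\end{defn}

\begin{lem}\label{lem:order}
{\em For every $u\in\Gamma$, both $\preceq^+$ and $\preceq^-$ are
left-orderings of $\Gamma$.}
\end{lem}

\noindent{\em Proof:} Let $x\neq y$. The function $f^\pm_y-f^\pm_x$ is
non-zero, because its value at $y$ is odd. It vanishes outside
$\{x,y\}\cup x(A\sd x^{-1}yA)u$, which is finite by Lemma \ref{lem:finite}.
Hence it has a leading value, and exactly one of $x\prec^\pm y$ and
$y\prec^\pm x$ holds. Transitivity holds because a sum of two functions with
positive leading values has a positive leading value. Left-invariance holds
because $f^\pm_{wx}(wz)=f^\pm_x(z)$ and the map $z\mapsto wz$ preserves
$\preceq$. \hfill$\square$

\section{Proof of Theorem A}
\label{sec:proof}

Let $F$ be a finite set of $\preceq$-positive elements. By Lemma
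\ref{lem:finite}, the set $E=\bigcup_{w\in F}(A\sd wA)$ is finite. A
non-trivial left-ordered group has no least element, so we can choose
$u\in\Gamma$ with $u\prec e^{-1}$ for all $e\in E$. Equivalently,
\begin{equation}\label{eq:u}
eu\prec id\quad\text{for all } e\in E.
\end{equation}
Let $\preceq^+$ and $\preceq^-$ be the left-orderings associated with this $u$.

\medskip

\noindent{\bf Claim 1:} {\em Every $w\in F$ is positive for both $\preceq^+$
and $\preceq^-$.}

\medskip

\noindent{\em Proof:} We have
$$f^\pm_w-f^\pm_{id}=\chi_{\{w\}}-\chi_{\{id\}}\pm2(\chi_{wAu}-\chi_{Au}).$$
The last term is supported on $(A\sd wA)u\subseteq Eu$, which lies below $id$
by (\ref{eq:u}). Since $id\prec w$, the leading value of $f^\pm_w-f^\pm_{id}$
is taken at $w$ and equals $1$. \hfill$\square$

\medskip

\noindent{\bf Claim 2:} {\em The orderings $\preceq^+$ and $\preceq^-$ are
different.}

\medskip

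\noindent{\em Proof:} Take a letter $s$, in $G$ if $u^{-1}\in A$ and in $H$
otherwise. Replacing $s$ by $s^{-1}$ if necessary, we may assume that $v=su$
satisfies $v\prec u$. By the choice of the factor, exactly one of $u^{-1}$ and
$v^{-1}=u^{-1}s^{-1}$ lies in $A$. Since $u\in xAu$ if and only if
$x^{-1}\in A$, the finitely supported function
$$d=\chi_{uAu}-\chi_{vAu}$$
does not vanish at $u$. Thus the largest point $m$ of its support satisfies
$v\prec u\preceq m$. Now
$$f^\pm_u-f^\pm_v=(\chi_{\{u\}}-\chi_{\{v\}})\pm 2d .$$
Both summands vanish above $m$. At $m$, the first is $0$ or $1$, while the
second has absolute value $2$. Hence the leading value of $f^\pm_u-f^\pm_v$ has
the sign of $\pm d(m)$, so $\preceq^+$ and $\preceq^-$ compare $u$ and $v$ in
opposite ways. \hfill$\square$

\medskip

By the two claims, at least one of $\preceq^+$ and $\preceq^-$ is a
left-ordering other than $\preceq$ for which all elements of $F$ are positive.
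As $F$ was arbitrary, $\preceq$ is not isolated, and Theorem A is proved.
\hfill$\square$

\begin{rem}
The approximating orderings can be taken to agree with $\preceq$ on all of $G$
and all of $H$. It suffices to require $u\prec id$ in addition to (\ref{eq:u}).
For every positive letter $s$, the set $(A\sd sA)u\subseteq\{u,su\}$ then lies
below $s$, so $f^\pm_s-f^\pm_{id}$ has leading value $1$.
\end{rem}

\begin{rem}\label{rem:rivas}
To compare with \cite{rivas}, identify the finitely supported functions with
the group ring $\Z\Gamma$, ordered as an Abelian group by leading values. The
formula $w\cdot p=wp\pm2(\chi_{wAu}-\chi_{Au})$ defines an order-preserving
action of $\Gamma$ on $\Z\Gamma$, and $\preceq^\pm$ is the order of the orbit
of $\chi_{\{id\}}$. For letters $g\in G$ and $h\in H$ we have $gA=A$ and
$hA=(A\setminus\{h\})\cup\{id\}$, so that
$$g\cdot p=gp,\qquad h\cdot p=h(p\mp2u)\pm2u .$$
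Thus, as in \cite{rivas}, one factor is conjugated and the other is left alone.
The gain comes from replacing the line by $\Z\Gamma$: this ordered set is
available for groups of any cardinality, the conjugating map is simply a
translation, and the orbit is free by parity.
\end{rem}

\end{document}
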